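\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\SN}{\mathrm{SN}}
\newcommand{\Trans}{\mathcal{T}}
\newcommand{\trans}{\check{\mathcal{T}}}
\newcommand{\lrangle}[1]{\langle #1 \rangle}
\newcommand{\transp}[1]{{}^{t}#1}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
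\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{The Weil character and the change of additive characters for $\Mp(2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of W.-W.~Li's formula for the dependence of the endoscopic transfer for $\Mp(2n)$ on the additive character, over any local field of characteristic zero. A regular semisimple symplectic matrix is a product of two unipotent ones, so the Weil characters that define the transfer factor are products of two Weil indices. Rescaling the additive character multiplies them by a Hilbert symbol, which gives the formula. With the character identities of Arthur and Luo, we deduce the theorem of Gan--Savin on the corresponding change in the local Langlands correspondence.
\end{abstract}

{\scriptsize
\begin{tabular}{ll}
\textbf{MSC (2020)} & Primary 22E50; Secondary 11F27, 11F70 \\
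\textbf{Keywords} & metaplectic group, Weil representation, transfer factor, spinor norm
\end{tabular}}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Overview}
Let $(W, \lrangle{\cdot|\cdot})$ be a symplectic space of dimension $2n$ over a local field $F$ of characteristic zero. Put $G = \Sp(W)$, and let $\tilde{G} = \Mp(W)$ be the twofold metaplectic covering of $G(F)$. This group can be defined without an additive character $\psi$ of $F$. Its local Langlands correspondence (LLC), due to Adams--Barbasch \cite{AB98} and Gan--Savin \cite{GS12}, does require one, and so does its endoscopic transfer, due to Li \cite{Li11}.

Gan, Gross and Prasad predicted how the LLC changes with $\psi$ \cite[Conjecture 11.3]{GGP12}. For non-Archimedean $F$, Gan and Savin proved this using theta lifts and the local Gross--Prasad conjecture \cite[Theorem 12.1]{GS12}. Li \cite{Li24b} then treated all $F$ at once, by finding how the transfer changes with $\psi$ and applying the character relations of Luo \cite{Luo20}.

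Li's argument conjugates by a symplectic similitude. It uses the theory of stable conjugacy on coverings from \cite{Li20} to correct the resulting element by a sign, computes a class in Galois cohomology, and applies the cocycle property of the transfer factor. The passage to the LLC uses $R$-groups for $\SO(6n+1)$ and results from \cite{Li24a}. We prove the same theorems without any of these tools, by evaluating the part of the transfer factor that depends on $\psi$.

\subsection{Main results and proofs}
Fix $c \in F^\times$. Put $\psi_c(x) = \psi(cx)$, and let $\zeta = (c, \cdot)_F$ be the quadratic character given by the Hilbert symbol. We also view $\zeta$ as a character of the Weil group. The LLC for $\psi$ attaches a tempered genuine representation $\pi^\psi_{\phi,\chi}$ of $\tilde{G}$ to each bounded L-parameter $\phi$ with values in $\Sp(2n,\CC)$ and each character $\chi$ of its component group $\mathscr{S}_\phi$.

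\begin{theorem}[Gan--Savin, Li]\label{thm:GS}
For all such $\phi$ and $\chi$,
\[ \pi^{\psi_c}_{\phi\zeta, \chi\delta_c} \simeq \pi^{\psi}_{\phi,\chi}, \]
where $\delta_c$ is the character of $\mathscr{S}_\phi$ in Definition \ref{def:delta}.
\end{theorem}

For $n = n' + n''$, let $\Trans^\psi$ be the transfer from $\tilde{G}$ to $G^! = \SO(2n'+1) \times \SO(2n''+1)$, and let $\trans^\psi$ be its transpose. Write $\SN$ for the spinor norm. Multiplication by the character
\[ s^!_c(\gamma', \gamma'') = \zeta(\SN(\gamma'))\, \zeta(\SN(\gamma'')) \]
of $G^!(F)$ is an involution $\Upsilon^\zeta$ of the space of stable orbital integrals. Let $\Upsilon_\zeta$ be its transpose.

\begin{theorem}[Li]\label{thm:transfer}
For every $(n', n'')$,
\[ \Upsilon^\zeta \circ \Trans^{\psi_c} = \zeta(-1)^{n''}\, \Trans^{\psi}, \qquad
\trans^{\psi_c} \circ \Upsilon_\zeta = \zeta(-1)^{n''}\, \trans^{\psi}. \]
\end{theorem}

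The transfer factor involves $\psi$ only through the sum and the difference of the characters $\Theta^\pm_\psi$ of the even and odd Weil representations. For $\tilde{g} \in \tilde{G}$ over a regular semisimple $g$, we show that
\begin{equation}\label{eqn:key}
\begin{aligned}
(\Theta^+_{\psi_c} - \Theta^-_{\psi_c})(\tilde{g}) &= \zeta(\det(1+g))\, (\Theta^+_\psi - \Theta^-_\psi)(\tilde{g}), \\
(\Theta^+_{\psi_c} + \Theta^-_{\psi_c})(\tilde{g}) &= \zeta(-1)^n\, \zeta(\det(1-g))\, (\Theta^+_\psi + \Theta^-_\psi)(\tilde{g}).
\end{aligned}
\end{equation}
The two determinants are the spinor norms on $G^!$, so Theorem \ref{thm:transfer} follows. To prove \eqref{eqn:key}, we write $g$ as a product of two unipotent matrices. Their lifts to $\tilde{G}$ do not depend on $\psi$, and the trace of the product is a Gaussian integral.

Theorem \ref{thm:GS} needs two further published results, both of which are also used in \cite{Li24b}: Arthur's characterization of the stable characters of $\SO(2m+1)$, and Luo's character relation. As observed in \cite[\S 1.2]{Li24b}, the latter does not depend on \cite[Theorem 12.1]{GS12}.

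The ingredients of the proof have antecedents. Maktouf \cite{Mak99} and Thomas \cite{Th08} expressed the Weil character as a Weil index, and Lemma \ref{lem:trace} is a form of their result. The closest work is \cite{Th13}, where Thomas constructs $\Mp(W)$ from the Witt group and gives formulas for the Weil character, for Adams' transfer factor and for the action of similitudes. We regard \eqref{eqn:key} as implicit in that paper. Products of two unipotent symplectic matrices of index $2$ are classified by de Seguins Pazzis \cite{dSP23}, and Lemma \ref{lem:factor} is an easy variant. Lemma \ref{lem:SN} is due to Zassenhaus \cite{Za62}. The method of Proposition \ref{prop:twist} is used for even orthogonal groups by Oi \cite{Oi18} and Xu \cite{Xu21}. We prove all four statements directly. What we add is the short derivation of \eqref{eqn:key} and its use in place of the arguments of \cite{Li24b}.

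Sections \ref{sec:endoscopy} and \ref{sec:LLC} contain only definitions and cited results. Section \ref{sec:SN} deals with the orthogonal groups. Section \ref{sec:var} proves \eqref{eqn:key} and the two theorems.

\subsection{Conventions}
Odd orthogonal groups are split, and $|\cdot|$ is the normalized absolute value of $F$. A tilde marks an element of $\tilde{G}$, and removing it gives the image in $G(F)$. Schwartz means Schwartz--Bruhat. On $F^r$ we use the measure that is self-dual for the Fourier transform $\mathcal{F}f(\xi) = \int f(x)\psi(-x \cdot \xi) \dd x$.

For a symmetric matrix $q$, put $q[x] = \transp{x} q x$. We recall the basic properties of the Weil index $\gamma_\psi(q)$ of an invertible $q$; see \cite{We64} and \cite[Appendix]{Rao93}. It is defined by
\begin{equation}\label{eqn:Gauss}
\mathcal{F}\bigl(\psi(\tfrac12 q[\cdot])\bigr) = \gamma_\psi(q)\, |\det q|^{-1/2}\, \psi(-\tfrac12 q^{-1}[\cdot]).
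\end{equation}
It follows that, for every Schwartz function $h$,
\begin{equation}\label{eqn:Gauss2}
\int \left( \int h(x-v)\, \psi(\tfrac12 q[x]) \dd x \right) \dd v = \gamma_\psi(q)\, |\det q|^{-1/2} \int h(x) \dd x .
\end{equation}
The Weil index has absolute value $1$, depends only on the isometry class of $q$, and is multiplicative in orthogonal sums. Moreover, $\gamma_{\psi_c}(q) = \gamma_\psi(cq)$, and $\gamma_\psi(a)\gamma_\psi(b) = (a,b)_F\, \gamma_\psi(1)\gamma_\psi(ab)$ for $a, b \in F^\times$. Since $(ca,cb)_F = \zeta(-ab)(a,b)_F$, diagonalizing $q$ and pairing off its entries gives
\begin{equation}\label{eqn:scale}
\gamma_{\psi_c}(q) = \zeta\bigl((-1)^n \det q\bigr)\, \gamma_\psi(q) \qquad \text{if $q$ has size $2n$.}
\end{equation}

\section{Review of endoscopy}\label{sec:endoscopy}
We follow \cite{Li11}. That paper uses the push-out of $\tilde{G}$ to an eightfold covering. Restriction to $\tilde{G}$ loses no information about genuine or anti-genuine objects, so we stay on $\tilde{G}$.

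\subsection{The Weil representation}
Choose a symplectic basis, so that $W = F^n \oplus F^n$ and $\lrangle{(p,v)|(p',v')} = p \cdot v' - v \cdot p'$. The Heisenberg operators on $L^2(F^n)$ are
\[ \rho(p,v)f(x) = \psi(p \cdot x - \tfrac12 p \cdot v)\, f(x-v), \]
and they satisfy $\rho(w)\rho(w') = \psi(\frac12\lrangle{w|w'})\rho(w+w')$. The Weil representation $\omega_\psi$ is the genuine unitary representation of $\tilde{G}$ such that
\begin{equation}\label{eqn:intertwine}
\omega_\psi(\tilde{g})\, \rho(w)\, \omega_\psi(\tilde{g})^{-1} = \rho(gw).
\end{equation}
This relation determines each $\omega_\psi(\tilde{g})$ up to a scalar. The isomorphism class of $\omega_\psi$ does not depend on the basis, and $\omega_\psi$ acts continuously on the Schwartz space.

The even and the odd functions form irreducible subrepresentations, with characters $\Theta^+_\psi$ and $\Theta^-_\psi$. We put
\[ \Theta_{\psi,e} = \Theta^+_\psi + e\, \Theta^-_\psi, \qquad e = \pm 1. \]
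For $W = 0$, both are the non-trivial character of $\Mp(W) = \{\pm 1\}$.

\subsection{Transfer}\label{sec:transfer}
The elliptic endoscopic data of $\tilde{G}$ are the ordered pairs $(n',n'')$ of non-negative integers with sum $n$. Fix one, with group $G^!$ as above. The eigenvalues of a semisimple $\gamma \in \SO(2m+1)$ have the form $1, x_1^{\pm 1}, \ldots, x_m^{\pm 1}$. We call the $x_i^{\pm 1}$ its \emph{reduced eigenvalues}.

Let $\gamma = (\gamma',\gamma'') \in G^!(F)$ be semisimple and $\delta \in G(F)$ be regular semisimple. One writes $\gamma \leftrightarrow \delta$ if there is an orthogonal decomposition $W = W' \oplus W''$, with $\delta = (\delta',\delta'')$, such that the eigenvalues of $\delta'$ and of $-\delta''$ are the reduced eigenvalues of $\gamma'$ and of $\gamma''$, respectively. The elements $\gamma$ that occur in this way are called $G$-regular.

The inclusion of $\Sp(W') \times \Sp(W'')$ in $\Sp(W)$ lifts to a homomorphism
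\[ j: \Mp(W') \times \Mp(W'') \to \Mp(W) \]
that is the identity on each copy of $\{\pm 1\}$. Symplectic groups are perfect, so $j$ is unique and in particular independent of $\psi$. For $\gamma \leftrightarrow \delta$ and $\tilde{\delta} = j(\tilde{\delta}', \tilde{\delta}'')$, the transfer factor is defined in \cite[\S 5.3]{Li11} as
\begin{equation}\label{eqn:Delta}
\Delta^\psi(\gamma, \tilde{\delta}) = \Delta_0(\delta',\delta'')\cdot
\frac{\Theta_{\psi,-1}(\tilde{\delta}')}{|\Theta_{\psi,-1}(\tilde{\delta}')|} \cdot
\frac{\Theta_{\psi,+1}(\tilde{\delta}'')}{|\Theta_{\psi,+1}(\tilde{\delta}'')|}.
\end{equation}
The two quotients are formed on $\Mp(W')$ and $\Mp(W'')$. The term $\Delta_0$ is a sign computed from the eigenvalues of $\delta'$ and $\delta''$, and its definition does not involve $\psi$.

Fix Haar measures on $G(F)$ and $G^!(F)$, and matching measures on the centralizers of corresponding elements, all independent of $\psi$. Let $I(\tilde{\delta}, \cdot)$ and $S(\gamma, \cdot)$ be the normalized orbital and stable orbital integrals. The transfer $\Trans^\psi f$ of an anti-genuine $f \in C_c^\infty(\tilde{G})$ is the element of the space $S\mathcal{I}(G^!)$ of stable orbital integrals determined by
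\begin{equation}\label{eqn:transfer}
S(\gamma, \Trans^\psi f) = \sum_{\delta:\ \gamma \leftrightarrow \delta} \Delta^\psi(\gamma, \tilde{\delta})\, I(\tilde{\delta}, f)
\end{equation}
for all $G$-regular $\gamma$. The sum is over conjugacy classes, and $\tilde{\delta}$ is any lift of $\delta$. The transpose $\trans^\psi$ takes stable distributions on $G^!(F)$ to genuine invariant distributions on $\tilde{G}$.

\section{Review of the local Langlands correspondence}\label{sec:LLC}
We regard a bounded L-parameter $\phi$ of $\Mp(2m)$, or of $\SO(2m+1)$, as a symplectic representation of dimension $2m$ of the local Langlands group. Its root number $\epsilon(\phi) = \epsilon(\frac12, \phi, \psi)$ is a sign. It is independent of $\psi$ and multiplicative in direct sums \cite[\S 5]{GGP12}.

\subsection{Stable characters}
Let $H = \SO(2m+1)$. Let $J$ be the antidiagonal $2m \times 2m$ matrix with entries $1, -1, \ldots, 1, -1$, so that $\transp{J} = -J$ and $\det J = 1$. Put $\theta(g) = J\, \transp{g}^{-1} J^{-1}$ for $g \in \GL(2m,F)$.

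The twisted transfer $f \mapsto f^H$ takes test functions on $\GL(2m,F)$ to $S\mathcal{I}(H)$; see \cite[\S 2.1]{Ar13}. We need only the following feature of its definition. For $\gamma$ in general position, $S(\gamma, f^H)$ is a fixed linear combination of $\theta$-twisted orbital integrals of $f$. They are taken over elements $g$ for which the eigenvalues of $g\theta(g)$ are the reduced eigenvalues of $\gamma$.

Let $\Pi_\phi$ be the representation of $\GL(2m,F)$ with parameter $\phi$. Fix a $\theta$-stable Whittaker datum, and let $A_\phi$ be the isomorphism from $\Pi_\phi$ to $\Pi_\phi \circ \theta$ that preserves the Whittaker functional.

\begin{theorem}[Arthur {\cite[Theorem 2.2.1]{Ar13}}]\label{thm:Arthur}
The stable character $S\Theta_\phi$ of $H(F)$ attached to a bounded L-parameter $\phi$ is the unique stable linear form such that $S\Theta_\phi(f^H) = \Tr(\Pi_\phi(f) A_\phi)$ for all test functions $f$.
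\end{theorem}

\subsection{The endoscopic character relation}
Let $\phi$ be a bounded L-parameter of $\tilde{G}$. Let $S_\phi$ be its centralizer in $\Sp(2n,\CC)$, and put $\mathscr{S}_\phi = \pi_0(S_\phi)$.

\begin{theorem}[Luo {\cite[Main Theorem]{Luo20}}]\label{thm:Luo}
Let $s \in S_\phi$ satisfy $s^2 = 1$, and let $x$ be its image in $\mathscr{S}_\phi$. Let $\phi'$ and $\phi''$ be the eigenspaces of $s$ for $+1$ and $-1$, of dimensions $2n'$ and $2n''$. Then, for the endoscopic datum $(n',n'')$,
\[ \sum_{\chi} \chi(x) \Tr \pi^\psi_{\phi,\chi} = \epsilon(\phi'')\, \trans^\psi\bigl(S\Theta_{\phi'} \otimes S\Theta_{\phi''}\bigr), \]
where $\chi$ runs over the characters of $\mathscr{S}_\phi$.
\end{theorem}

Let $(\phi_i)_{i \in I^+}$ be the distinct simple summands of $\phi$ of symplectic type, with multiplicities $m_i$. Then $S_\phi$ is the product of $\prod_{i \in I^+} \Or(m_i,\CC)$ and a connected group. The determinants on the orthogonal factors identify $\mathscr{S}_\phi$ with $\{\pm 1\}^{I^+}$. Twisting by $\zeta$ changes neither $S_\phi$ nor $\mathscr{S}_\phi$.

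\begin{definition}\label{def:delta}
The character $\delta_c$ of $\mathscr{S}_\phi$ is given by
\[ \delta_c(x) = \prod_{i:\ x_i = -1} \zeta(-1)^{\frac12 \dim \phi_i}\, \frac{\epsilon(\phi_i)}{\epsilon(\phi_i\zeta)}. \]
\end{definition}

\section{Spinor norms}\label{sec:SN}
Let $H = \SO(2m+1)$, and let $s_c = \zeta \circ \SN$, a quadratic character of $H(F)$.

\subsection{A determinant formula}
For a semisimple $\gamma \in H(F)$ with reduced eigenvalues $x_i^{\pm 1}$, put
\[ d(\gamma) = \tfrac12 \det(1+\gamma) = \prod_{i=1}^m (1+x_i)(1+x_i^{-1}). \]

\begin{lemma}[Zassenhaus]\label{lem:SN}
If $d(\gamma) \neq 0$, then $\SN(\gamma) = d(\gamma) \bmod F^{\times 2}$.
\end{lemma}
\begin{proof}
Lift $\gamma$ to an $F$-point $y$ of the even Clifford group. Its norm $N(y)$ represents $\SN(\gamma)$. Over $\bar{F}$ we have $y = z y_1$, where $y_1$ lies in the spin group and $z$ is a scalar with $z^2 = N(y)$. The spin representation has weights $\frac12(\pm 1, \ldots, \pm 1)$, so the trace of $y$ in it satisfies
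\[ \Tr(y)^2 = z^2 \prod_i (x_i + 2 + x_i^{-1}) = N(y)\, d(\gamma). \]
This trace is the reduced trace of the even Clifford algebra, so it lies in $F$.
\end{proof}

An element with the eigenvalue $-1$ has a disconnected centralizer. The lemma therefore applies to every strongly regular $\gamma$, and shows that $s_c$ is constant on its stable class. Thus multiplication by $s_c$ acts on $S\mathcal{I}(H)$, and $\Upsilon^\zeta$ is well defined.

\subsection{Twisting stable characters}
\begin{proposition}\label{prop:twist}
For every bounded L-parameter $\phi$ of $H$, we have $S\Theta_{\phi\zeta} = s_c \cdot S\Theta_\phi$.
\end{proposition}
\begin{proof}
Let $\gamma$ be in general position, and suppose that the eigenvalues of $g\theta(g)$ are the reduced eigenvalues of $\gamma$. With $y = gJ$ we have $g\theta(g) = -y\, \transp{y}^{-1}$, so
\[ d(\gamma) = \det(1 + g\theta(g)) = \frac{\det(\transp{y} - y)}{\det g}. \]
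The numerator is the square of a Pfaffian. Hence $\zeta(\det g) = s_c(\gamma)$ by Lemma \ref{lem:SN}. Writing $\eta = \zeta \circ \det$, we obtain $(\eta f)^H = s_c f^H$ for every test function $f$.

Realize $\Pi_{\phi\zeta} = \Pi_\phi \otimes \eta$ on the space of $\Pi_\phi$. The character $\eta$ is $\theta$-invariant and trivial on unipotent elements, so $A_{\phi\zeta} = A_\phi$. Therefore
\[ \Tr(\Pi_{\phi\zeta}(f) A_{\phi\zeta}) = \Tr(\Pi_\phi(\eta f) A_\phi) = S\Theta_\phi(s_c f^H). \]
The uniqueness in Theorem \ref{thm:Arthur} gives the result.
\end{proof}

\section{Variation of additive characters}\label{sec:var}
\subsection{Products of two unipotent elements}
For symmetric $n \times n$ matrices $a$ and $b$, put
\[ u(a) = \begin{pmatrix} 1 & a \\ 0 & 1 \end{pmatrix}, \qquad \ell(b) = \begin{pmatrix} 1 & 0 \\ b & 1 \end{pmatrix}. \]

\begin{lemma}\label{lem:factor}
Let $g \in G(F)$ be regular semisimple. In a suitable symplectic basis, $g = \ell(b)u(a)$ with $b$ invertible.
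\end{lemma}
\begin{proof}
The eigenvalues of $g$ are distinct and different from $\pm 1$. In particular, $g$ has a cyclic vector $w_0$. Put $t = g + g^{-1}$ and $L = F[t]w_0$. Every $r \in F[t]$ is self-adjoint, so $\lrangle{rw_0|w_0} = \lrangle{w_0|rw_0} = -\lrangle{rw_0|w_0}$. Hence $L$ is isotropic. So is $L' = (g-1)L$, because
\[ \lrangle{(g-1)w|(g-1)w'} = \lrangle{w|(2-t)w'}. \]
Since $g^2 = tg - 1$, the space $L + L' = L + gL$ is stable under $g$. It contains $w_0$, so it equals $W$. Thus $L$ and $L'$ are complementary Lagrangians.

Take a symplectic basis adapted to $W = L \oplus L'$. As $g-1$ maps $L$ isomorphically onto $L'$, the left block column of $g$ is $\binom{1}{b}$ with $b$ invertible. The matrix $b$ is symmetric because $gL$ is isotropic. Then $\ell(b)^{-1}g$ is symplectic and fixes $L$ pointwise, so it has the form $u(a)$.
\end{proof}

The factors have standard lifts to $\tilde{G}$, which we recall. Let $U_a$ be multiplication by $\psi(\frac12 a[x])$, and put
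\[ \mu = \begin{pmatrix} 2 & 0 \\ 0 & 1/2 \end{pmatrix}, \qquad \sigma = \begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix}. \]
By \eqref{eqn:intertwine}, lifts of $u(a)$, $\mu$ and $\sigma$ act by scalar multiples of $U_a$, of $f(x) \mapsto f(2x)$ and of $\mathcal{F}$, respectively. Now $u(a)$ is the commutator of $\mu$ and $u(a/3)$, and $\ell(b) = \sigma u(-b) \sigma^{-1}$. Define $\tilde{u}(a)$ to be the commutator of any lifts of $\mu$ and $u(a/3)$, and put $\tilde{\ell}(b) = \tilde{\sigma}\tilde{u}(-b)\tilde{\sigma}^{-1}$ for any lift $\tilde{\sigma}$. These elements depend neither on the chosen lifts nor on $\psi$. The unknown scalars cancel, so for every $\psi$ we have
\begin{equation}\label{eqn:lifts}
\omega_\psi(\tilde{u}(a)) = U_a, \qquad \omega_\psi(\tilde{\ell}(b)) = \mathcal{F}\, U_{-b}\, \mathcal{F}^{-1}.
\end{equation}

\subsection{The Weil character}
The next lemma, a form of \cite[Theorem 2A]{Th08}, says that the character can be computed by integrating a kernel along the diagonal.

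\begin{lemma}\label{lem:trace}
Let $e = \pm 1$, and let $\tilde{g} \in \tilde{G}$ satisfy $\det(g-e) \neq 0$. Suppose that $\omega_\psi(\tilde{g})$ has the integral kernel $K(x,y) = \kappa\, \psi(Q(x,y))$, where $\kappa \in \CC$ and $Q$ is a quadratic form. Suppose also that $Q(x,ex) = \frac12 q[x]$ with $q$ invertible. Then
\[ \Theta_{\psi,e}(\tilde{g}) = \kappa\, \gamma_\psi(q)\, |\det q|^{-1/2}. \]
\end{lemma}
\begin{proof}
Fix a Schwartz function $f$ of $L^2$-norm $1$, and put $f_w = \rho(w)f$. Plancherel's formula gives $\int_W \lrangle{f_1, f_w}\lrangle{f_w, f_2} \dd w = \lrangle{f_1,f_2}$ for $f_1, f_2 \in L^2(F^n)$. Hence $\Tr T = \int_W \lrangle{Tf_w, f_w} \dd w$ for every trace class operator $T$.

Let $P_e$ be the operator $f(x) \mapsto f(ex)$, and put $T_{\tilde{h}} = \omega_\psi(\tilde{h})P_e$. The distribution $\Theta_{\psi,e}$ sends a test function $\Phi$ to the trace of $\int \Phi(\tilde{h}) T_{\tilde{h}} \dd\tilde{h}$. Since $T_{\tilde{h}}\rho(w) = \rho(ehw)T_{\tilde{h}}$, we have
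\[ |\lrangle{T_{\tilde{h}} f_w, f_w}| = |\lrangle{\rho((eh-1)w)\, T_{\tilde{h}} f, f}|. \]
Matrix coefficients of $\rho$ at Schwartz vectors are Schwartz functions on $W$, and $T_{\tilde{h}}f$ varies continuously in the Schwartz space. So on the open set $\det(h-e) \neq 0$, the integral $\int_W \lrangle{T_{\tilde{h}}f_w, f_w} \dd w$ converges absolutely and locally uniformly in $\tilde{h}$. By Fubini's theorem, it is the continuous function that represents $\Theta_{\psi,e}$ on this set.

For $w = (p,v)$ we have
\[ \lrangle{T_{\tilde{g}}f_w, f_w} = \iint K(x,ey)\, \psi(p \cdot (y-x))\, f(y-v)\, \overline{f(x-v)} \dd x \dd y. \]
By Fourier inversion, its integral over $p$ is $\int K(x,ex)\, |f(x-v)|^2 \dd x$. Now integrate over $v$ using \eqref{eqn:Gauss2}.
\end{proof}

We can now prove \eqref{eqn:key}.

\begin{proposition}\label{prop:key}
Let $\tilde{g} \in \tilde{G}$ have regular semisimple image, and let $e = \pm 1$. Then
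\[ \Theta_{\psi_c,e}(\tilde{g}) = \zeta\bigl((-e)^n \det(1-eg)\bigr)\, \Theta_{\psi,e}(\tilde{g}). \]
\end{proposition}
\begin{proof}
Write $g = \ell(b)u(a)$ as in Lemma \ref{lem:factor}. Both sides are genuine, so we may assume that $\tilde{g} = \tilde{\ell}(b)\tilde{u}(a)$. By \eqref{eqn:lifts} and \eqref{eqn:Gauss}, the kernel of $\omega_\psi(\tilde{g})$ is
\[ K(x,y) = \gamma_\psi(-b)\, |\det b|^{-1/2}\, \psi\bigl(\tfrac12 b^{-1}[x-y] + \tfrac12 a[y]\bigr). \]
Setting $y = ex$ gives the symmetric matrix $q = a + (1-e)^2 b^{-1}$. On the other hand,
\[ \det(1-eg) = \det\begin{pmatrix} 1-e & a \\ b & 1-e+ba \end{pmatrix} = \det\bigl((1-e)^2 - e\,ba\bigr) = (-e)^n \det(bq), \]
as one checks for each of the two values of $e$. In particular, $q$ is invertible, and Lemma \ref{lem:trace} yields
\begin{equation}\label{eqn:character}
\Theta_{\psi,e}(\tilde{g}) = \gamma_\psi\bigl((-b) \oplus q\bigr)\, |\det(1-eg)|^{-1/2}.
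\end{equation}
This holds for every $\psi$, with the same $\tilde{g}$, $b$ and $q$. The matrix $(-b) \oplus q$ has size $2n$, and $(-1)^n$ times its determinant is $\det(bq) = (-e)^n\det(1-eg)$. The result follows from \eqref{eqn:scale}.
\end{proof}

\begin{remark}
The sign for $e = -1$ is the calibration factor of \cite[\S 5.2]{Li24b}. That factor is $\zeta(N_{K|F}(\omega))$, where $K = F[g]$ has the involution $\tau(g) = g^{-1}$ and $\omega/\tau(\omega) = g$. One can take $\omega = 1+g$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:transfer}}
Let $\gamma \leftrightarrow \delta$. By the definition of this correspondence,
\[ \det(1+\delta') = d(\gamma'), \qquad \det(1-\delta'') = d(\gamma''). \]
In \eqref{eqn:Delta}, apply Proposition \ref{prop:key} to $\tilde{\delta}'$ with $e = -1$ and to $\tilde{\delta}''$ with $e = +1$. (The proposition is trivially true for the zero space.) With Lemma \ref{lem:SN}, this gives
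\[ \frac{\Delta^{\psi_c}(\gamma,\tilde{\delta})}{\Delta^{\psi}(\gamma,\tilde{\delta})} = \zeta(d(\gamma')) \cdot \zeta(-1)^{n''} \zeta(d(\gamma'')) = \zeta(-1)^{n''} s^!_c(\gamma). \]
The ratio depends only on $\gamma$, so \eqref{eqn:transfer} gives
\[ s^!_c(\gamma)\, S(\gamma, \Trans^{\psi_c} f) = \zeta(-1)^{n''} S(\gamma, \Trans^{\psi} f) \]
for all $G$-regular $\gamma$. This is the first identity of the theorem, and the second is its transpose. \qed

\subsection{Proof of Theorem \ref{thm:GS}}
Let $x \in \mathscr{S}_\phi$. Lift it to the element $s \in S_\phi$ that is a chosen reflection in $\Or(m_i,\CC)$ for each $i$ with $x_i = -1$, and the identity in all other factors. Then $s^2 = 1$, and its $(-1)$-eigenspace is $\phi'' = \bigoplus_{x_i = -1}\phi_i$. Since root numbers of symplectic parameters are signs and are multiplicative,
\[ \epsilon(\phi''\zeta)\, \zeta(-1)^{n''} = \delta_c(x)\, \epsilon(\phi''). \]
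Apply Theorem \ref{thm:Luo}, Proposition \ref{prop:twist}, Theorem \ref{thm:transfer}, and Theorem \ref{thm:Luo} again:
\begin{align*}
\sum_\chi \chi(x) \Tr \pi^{\psi_c}_{\phi\zeta,\chi}
&= \epsilon(\phi''\zeta)\, \trans^{\psi_c}\bigl(S\Theta_{\phi'\zeta} \otimes S\Theta_{\phi''\zeta}\bigr) \\
&= \epsilon(\phi''\zeta)\, \trans^{\psi_c}\Upsilon_\zeta\bigl(S\Theta_{\phi'} \otimes S\Theta_{\phi''}\bigr) \\
&= \epsilon(\phi''\zeta)\, \zeta(-1)^{n''}\, \trans^{\psi}\bigl(S\Theta_{\phi'} \otimes S\Theta_{\phi''}\bigr) \\
&= \sum_\chi (\chi\delta_c)(x) \Tr \pi^{\psi}_{\phi,\chi}.
\end{align*}
This holds for all $x$. Comparing Fourier coefficients on $\mathscr{S}_\phi$ gives $\Tr\pi^{\psi_c}_{\phi\zeta,\chi\delta_c} = \Tr\pi^\psi_{\phi,\chi}$. Irreducible representations with the same character are isomorphic. \qed

\end{document}
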